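\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}
\newcommand{\ach}{\alpha_{\rm Ch}}
\begin{document}
\begin{center}
{\large Cherenkov gluons at all orders in the coupling\\
and the static potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

PACS numbers: 12.38.-t, 41.60.Bq

\begin{abstract}
Cherenkov radiation of a color charge is studied in quantum in-medium
gluodynamics with a constant nuclear permittivity. The generating function of
the radiated energy and transverse momentum is shown to equal a Euclidean
rectangular Wilson loop, at any coupling and any path length. For partons with
an exponentially falling spectrum, the energy loss per unit length is then
given by the static quark-antiquark force. An exact relation ties it to the
transverse broadening. The Tamm-Frank formula is extended to three loops. A
separate calculation of two-gluon emission confirms the correspondence at the
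first non-Abelian order and shows that Cherenkov gluons are not emitted
independently. Near the Cherenkov threshold the loss of a quark is fixed by the
string tension and the L\"uscher term.
\end{abstract}

\section{Introduction}

A fast parton in nuclear matter can radiate without being accelerated if the
gluonic modes of the matter are slower than the parton. Such Cherenkov gluons
were suggested in \cite{d1} and discussed again in connection with RHIC
\cite{ko,dklv}. The double-humped correlations which revived the idea are now
mostly attributed to triangular flow \cite{ar}, and we do not return to their
fits. Our question is theoretical. How does the self-interaction of gluons
change Cherenkov radiation?

A definite framework for it is given by Dremin's equations of in-medium
gluodynamics \cite{qcdm,src}. They are the Yang-Mills equations with a constant
permittivity $\epsilon$. Their classical lowest order solution leads to the
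Tamm-Frank spectrum \cite{tf}
\begin{equation}
\frac{dN}{dz\,d\omega}=C_R\,\alpha_S\sin^2\theta ,\qquad
\cos\theta=\frac{1}{v\sqrt\epsilon},
\label{tf}
\end{equation}
where $v$ is the parton velocity and $C_R$ is its Casimir factor. According to
\cite{src}, this classical solution is not corrected unless $\epsilon$ depends
on color.

The theory has since been developed in several directions. Alfimov and Leonidov
\cite{al} computed the tree-level decays of quarks and gluons into Cherenkov
gluons, including recoil. Cherenkov emission of mesons was found in holographic
models \cite{cfm}. The work closest to ours is that of Lin and
Scheihing-Hitschfeld \cite{ls}. They started from the representation of the
momentum transfer distribution by a real-time Wilson loop \cite{rsw} and
obtained all cumulants of the Cherenkov loss, at zero and nonzero temperature.
They evaluated the loop with the free gauge propagator. Their result is
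therefore of lowest order in the coupling and describes independent quanta. We
know of no calculation of loop corrections for Cherenkov gluons.

Here the problem is reduced, at zero temperature and without expansion in the
coupling, to the static potential. The main result is Eq.~(\ref{main}). It gives
the energy loss (\ref{drag}), the exact relation (\ref{qhat}) and the
three-loop spectrum (\ref{spec})--(\ref{num}). The two-gluon correlation
(\ref{pair}) is computed independently and serves as a check.

Several ideas are borrowed. The analogy between a Cherenkov source and a
superluminal charge in vacuum is old, as is the problem of a finite radiating
path \cite{tamm}. Caron-Huot \cite{ch} used spacelike Wilson lines to bring
transverse broadening within reach of Euclidean methods. Gambassi and Silva
\cite{gs} related the statistics of work in a sudden quench to a Casimir
energy. The expansions of the static potential at small and large distances are
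taken from the literature and quoted where they are needed.

\section{In-medium gluodynamics and its Lorentz symmetry}

Let us absorb the coupling $g$ into the potentials and put $\alpha_S=g^2/4\pi$.
In the rest system of the medium, the equations of \cite{qcdm,src} follow from
the action
\begin{equation}
S=\frac{1}{2g^2}\int dt\,d^3x\,(\epsilon\,{\bf E}_a^2-{\bf B}_a^2).
\label{act}
\end{equation}
The permittivity is real, constant and color independent. The refractive index
is $n=\sqrt\epsilon$. The parton follows a prescribed path. Its color is a
quantum variable in a representation $R$ of dimension $d_R$, with generators
$T^a$. It therefore enters the amplitudes through the Wilson line along its
path.

Introduce the time $x^0=t/n$ and rescale the scalar potential so that
$A_\mu dx^\mu$ does not change. The Wilson lines keep their form, and
\begin{equation}
S=-\frac{1}{4\hat g^2}\int d^4x\,F^a_{\mu\nu}F_a^{\mu\nu},\qquad
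\alpha\equiv\frac{\hat g^2}{4\pi}=\frac{\alpha_S}{n}.
\label{ym}
\end{equation}
This is ordinary Yang-Mills theory. Its energy operator is $P^0=nH$, where $H$
is the energy in the rest system of the medium. Thus the model has a Lorentz
group with the limiting speed $1/n$. These transformations leave $\epsilon$
fixed and should not be confused with physical boosts of the medium. The
symmetry protects $\epsilon$ from renormalization, while $\alpha$ runs in the
usual way:
\begin{equation}
\frac{da}{d\ln\mu^2}=-\beta_0a^2-\beta_1a^3-\dots,\quad a=\frac{\alpha}{4\pi},
\quad \beta_0=\frac{11}{3}C_A,\quad \beta_1=\frac{34}{3}C_A^2 .
\label{rg}
\end{equation}
The scale $\mu$ is an inverse length. The field is initially in its ground
state $|\Omega\rangle$.

Denote by $\W(r,\ell)$ the Euclidean Wilson loop of the theory (\ref{ym}) for a
rectangle with sides $r$ and $\ell$, with the trace divided by $d_R$. We take
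for granted the following standard properties of quantum Yang-Mills theory.

{\bf (a)} It is local and Lorentz invariant, and its Euclidean continuation is
rotation invariant. In particular, $\W(r,\ell)=\W(\ell,r)$.

{\bf (b)} The physical states in the presence of static charges have positive
norm, and their energy is bounded below.

{\bf (c)} After renormalization of the coupling, all divergences of $\W$ are
contained in a factor $Ze^{-V_0(r+\ell)}$. Here $Z$ and $V_0$ do not depend on
$r$ and $\ell$ \cite{ren}.

The word ``exact'' below means that nothing else is assumed about the dynamics.

\section{The parton path and the definition of the loss}

A single color charge on an infinite line does not define a gauge invariant
problem. We use instead a finite path, as Tamm did \cite{tamm}. Let $nv>1$ and
put
\begin{equation}
u=\frac{1}{\epsilon v},\qquad
\kappa=n\sin\theta=\sqrt{\epsilon-1/v^2}.
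\end{equation}
The velocity $u$ is below the threshold, because $nu=\cos\theta<1$. A gluon of
energy $\omega$ on the Cherenkov cone has transverse momentum $\kappa\omega$.

For $t<0$ the parton and a companion of conjugate color form a pointlike
singlet, which moves along $z=ut$ and does not couple to the field. At $t=0$
the parton acquires the velocity $v$. It covers the distance $L$ and then
returns to the velocity $u$. The companion keeps the velocity $u$ throughout.
We call the stretch of length $L$ the fast leg.

A charge moving along $z$ with velocity $w$ gives the field energy and
longitudinal momentum in the ratio $dH=w\,dP_z$, since the magnetic force has
no $z$-component. Hence the slow charges do not change $H-uP_z$, and the fast
leg changes it by $(1-u/v)\,dH$. The work done by the parton on the fast leg is
therefore
\begin{equation}
\Delta=\frac{H-uP_z}{1-u/v}.
\label{Delta}
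\end{equation}
This gauge invariant operator vanishes in the initial state and is conserved
once the fast leg is over. We denote by ${\bf P}_\perp$ the transverse momentum
given to the field on the same leg. The generating function of the losses is
\begin{equation}
G(s,{\bf b})=\big\langle \exp(-s\Delta+i\,{\bf b}\cdot{\bf P}_\perp)
\big\rangle ,\qquad s>0 .
\label{G}
\end{equation}
At ${\bf b}=0$ it is the Laplace transform of the probability distribution of
$\Delta$. The commutators of $\Delta$ and ${\bf P}_\perp$ involve the field
strengths at the two ends of the leg. Mixed moments are therefore understood
with the symmetric ordering implied by (\ref{G}).

\section{Cherenkov radiation as a Euclidean Wilson loop}

Let us apply the following symmetry transformation of (\ref{ym}):
\begin{equation}
x'^0=\frac{x^0-z\cos\theta}{\sin\theta},\qquad
z'=\frac{z-x^0\cos\theta}{\sin\theta}.
\label{boost}
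\end{equation}
Since $x^0\cos\theta=ut$, the slow charges are at rest in the new frame. On the
fast leg $x^0=z\cos\theta$. The whole leg thus lies at the single instant
$x'^0=0$ and extends from $z'=0$ to
\begin{equation}
\ell=L\sin\theta .
\end{equation}
Using $1-u/v=\sin^2\theta$, one finds the new Hamiltonian
\begin{equation}
H'=\frac{nH-P_z\cos\theta}{\sin\theta}=\kappa\,\Delta .
\label{Hprime}
\end{equation}

The order of operators needs attention. In the Heisenberg picture of the
source-free theory, the evolution operator is the time-ordered product of the
Wilson lines of the two charges. The color matrices are ordered along each
path, and this order does not refer to any frame. The orderings of the fields
by $t$ and by $x'^0$ differ only for spacelike separated points, where the
fields commute in a covariant gauge. All distinct points of the fast leg are
spacelike separated. Coincident points only renormalize the line as in (c).
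The incoming lines cancel each other, and $|\Omega\rangle$ is invariant.

It follows that the state just after $x'^0=0$ is
\begin{equation}
\Psi_{ij}=\frac{U_{ij}}{\sqrt{d_R}}\,|\Omega\rangle ,\qquad
U={\rm P}\exp\Big(i\int_0^\ell dz'\,A^a_{z'}T^a\Big),
\label{state}
\end{equation}
where $i$ and $j$ are the colors of the parton and its companion. From then on
the two charges are static. The entire radiation process has become the sudden
creation of a straight line of chromoelectric flux.

The state (\ref{state}) is gauge covariant, so we may now choose the gauge
$A'_0=0$. Only the fast leg lies between the surfaces $x'^0=0^-$ and
$x'^0=0^+$. Hence ${\bf P}_\perp$ is the Poynting momentum on the second
surface. Let ${\boldsymbol\Pi}^a$ be conjugate to ${\bf A}^a$. The Poynting
momentum is $P_i=-\int\Pi^a_jF^a_{ij}$, whereas translations are generated by
$p_i=-\int\Pi^a_j\partial_iA^a_j$. Insert $F_{ij}=\partial_iA_j-D_jA_i$,
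integrate by parts and use the Gauss law $D_j\Pi_j=-\rho$. This gives
\begin{equation}
{\bf P}_\perp={\bf p}_\perp+{\bf A}^a_\perp(\ell)\,T^a
+{\bf A}^a_\perp(0)\,\bar T^a ,
\end{equation}
where $\bar T^a=-(T^a)^{\rm T}$ acts on the companion.

Put $r=s/\kappa$. The exponent in (\ref{G}) is then $X+Y$, with
\begin{equation}
X=-rH'+i\,{\bf b}\cdot{\bf p}_\perp,\qquad
Y=i\,{\bf b}\cdot\big[{\bf A}^a_\perp(\ell)T^a+{\bf A}^a_\perp(0)\bar T^a\big].
\end{equation}
We use the Dyson formula
\begin{equation}
e^{X+Y}=e^X\;{\rm T}_\lambda\exp\int_0^1d\lambda\;e^{-\lambda X}Ye^{\lambda X}.
\end{equation}
The operator $e^{-\lambda X}{\bf A}({\bf x})e^{\lambda X}$ is the field at the
Euclidean time $\lambda r$ and the point ${\bf x}+\lambda{\bf b}$. The ordered
exponential therefore consists of two straight Wilson lines. They start at the
ends of $U$ and run along the Euclidean vector $(r,{\bf b})$. Since
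$\langle\Omega|X=0$, we also have
$\langle\Omega|U^\dagger e^X=\langle\Omega|e^{-X}U^\dagger e^X$. This is the
reversed line, displaced by the same vector.

The sum over $i,j$ joins the four lines into one trace. The vector
$(r,{\bf b})$ is orthogonal to the $z'$-axis, so the contour is a rectangle. By
Euclidean rotation invariance we arrive at
\begin{equation}
\boxed{\;G(s,{\bf b})=
\W\Big(\sqrt{s^2/\kappa^2+{\bf b}^2},\;L\sin\theta\Big)\;}
\label{main}
\end{equation}
Thus the real-time statistics of the Cherenkov loss is given by a Euclidean
Wilson loop of vacuum Yang-Mills theory with the coupling
$\alpha_S/\sqrt\epsilon$. The identity holds for every coupling,
representation, path length and velocity above the threshold.

\section{Energy loss and broadening at arbitrary coupling}

The parameter $s$ has a direct meaning, familiar from jet quenching
\cite{bdms}. Let the partons be produced with a spectrum proportional to
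$e^{-sE}$, their velocity being regarded as fixed. Among those which emerge
with a given energy, a loss $\Delta$ occurs with the additional weight
$e^{-s\Delta}$. The weighted averages are
\begin{equation}
\langle\Delta\rangle_s=-\partial_s\ln G\big|_{{\bf b}=0},\qquad
\langle{\bf P}_\perp^2\rangle_s=-\nabla_{\bf b}^2\ln G\big|_{{\bf b}=0}.
\end{equation}

By (c), the cutoff enters $G(s,0)$ only through an $s$-independent factor and
an $L$-independent shift of $\Delta$. The well known divergence of the
Tamm-Frank rate at constant $\epsilon$ is thus the self-energy divergence $V_0$
of a Wilson line. It drops out of the weighted loss per unit length at all
orders:
\begin{equation}
\frac{d\langle\Delta\rangle_s}{dL}=-\frac1n\,
\frac{\partial^2\ln\W(r,\ell)}{\partial r\,\partial\ell}.
\label{creutz}
\end{equation}
Apart from the factor $1/n$, the right-hand side is the continuum form of the
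Creutz ratio of lattice gauge theory \cite{creutz}.

Any smooth function $f$ obeys
$\nabla_{\bf b}^2f(\sqrt{r^2+{\bf b}^2})=2f'(r)/r$ at ${\bf b}=0$. Applying
this to the logarithm of (\ref{main}), we get
\begin{equation}
\langle{\bf P}_\perp^2\rangle_s=\frac{2}{s}\Big(\epsilon-\frac1{v^2}\Big)
\langle\Delta\rangle_s .
\label{qhat}
\end{equation}
This relation between broadening and loss has no corrections of any order in
$\alpha$, and it holds for every $L$.

Let us now consider long paths. By (a) and (b), $\W(r,\ell)$ is the Laplace
transform in $\ell$ of a positive measure whose support is bounded below.
Therefore the limit
\begin{equation}
V(r)=-\lim_{\ell\to\infty}\ell^{-1}\ln\W(r,\ell)
\end{equation}
exists and equals the lower end of the support. It is the static potential of
two charges in a singlet state \cite{wilson}. Equation (\ref{main}) gives
\begin{equation}
\lim_{L\to\infty}\frac1L\ln G(s,{\bf b})=
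-\sin\theta\;V\Big(\sqrt{s^2/\kappa^2+{\bf b}^2}\Big).
\label{cgf}
\end{equation}

The function $\ln\W$ is convex in $r$, being the logarithm of a Laplace
transform of a positive measure. So $V$ is concave, as is known \cite{bachas}.
The force $F=V'$ exists except at countably many points at most, and it does
not increase with $r$. When convex functions converge, their derivatives
converge at every point where the limit is differentiable. Hence
\begin{equation}
\frac{dW}{dz}\equiv\lim_{L\to\infty}\frac{\langle\Delta\rangle_s}{L}
=\frac{1}{\sqrt\epsilon}\;F\Big(\frac{s}{\sqrt{\epsilon-1/v^2}}\Big).
\label{drag}
\end{equation}
In a given medium the loss depends on $v$ and $s$ only through $s/\kappa$. At
any coupling it is a nondecreasing function of the velocity.

The potential also fixes the probabilities of the losses. Put
$y=n\Delta/L=H'/\ell$, and take $\delta>0$ and $0<h<r$. By Markov's inequality,
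the weighted probability of $y>F(r)+\delta$ does not exceed
\begin{equation}
e^{-h\ell(F+\delta)}\,\frac{\W(r-h,\ell)}{\W(r,\ell)}
=\exp\{-\ell\,[h\delta+o(h)]+o(\ell)\}.
\end{equation}
For a small fixed $h$ this tends to zero as $\ell\to\infty$. The event
$y<F(r)-\delta$ is excluded in the same way, with $r+h$ in place of $r-h$. The
weighted distribution thus concentrates at $y=F(r)$. Removing the weight
$e^{-r\ell y}/\W(r,\ell)$, we obtain
\begin{equation}
{\rm Prob}\big(|y-F(r)|\le\delta\big)=
\exp\big\{-L\sin\theta\,[V(r)-rF(r)+O(r\delta)]+o(L)\big\}.
\label{ld}
\end{equation}
The exponent is the Legendre transform of the static potential. The constant
$V_0$ cancels in ratios of such probabilities.

\section{The Tamm-Frank formula at three loops}

The number of gluons is not a good observable beyond the lowest order, but the
transferred energy and momentum are. We define the rate $J$ of transfers per
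unit length by
\begin{equation}
\lim_{L\to\infty}\frac1L\ln G={\rm const}+
\int d\omega\,d^2K\;J(\omega,{\bf K})\,e^{-s\omega+i{\bf b}\cdot{\bf K}},
\label{J}
\end{equation}
and the spectrum by $I(\omega)=\int d^2K\,J$. The function $J$ is the kernel of
Landau's kinetic equation for the losses \cite{landau}. For independent quanta
$I=dN/dz\,d\omega$. In general $dW/dz=\int d\omega\,\omega I(\omega)
e^{-s\omega}$. In this section (\ref{J}) is solved order by order in $\alpha$.

The static potential is known to three loops \cite{pot12,pot3}. We use the form
given in \cite{aks}, which holds for any $R$ and includes the ultrasoft
contribution \cite{us}. Up to a constant and terms of order $\alpha^5$ (with
logarithms), $V$ is the Fourier transform of $-4\pi C_R\,\alpha_V(q)/q^2$,
where
\begin{equation}
\alpha_V(q)=\alpha\,\big[1+a_1a+a_2a^2+(a_3+a_3^{\rm US})\,a^3\big].
\end{equation}
Here $\alpha=\alpha(q)$ is the $\overline{\rm MS}$ coupling, and
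\begin{align}
a_1&=\frac{31}{9}C_A,\qquad
a_2=\Big(\frac{4343}{162}+4\pi^2-\frac{\pi^4}{4}+\frac{22}{3}\zeta(3)\Big)C_A^2,
\nonumber\\
a_3&=502.24\,C_A^3-136.39\,\frac{d_A^{abcd}d_R^{abcd}}{2\,d_R\,C_R},\\
a_3^{\rm US}&=\frac{16\pi^2}{3}C_A^3
\Big[\ln(C_A\alpha)+\gamma_E-\frac56\Big].\nonumber
\end{align}
The tensors $d^{abcd}$ are the symmetrized traces of four generators. For
SU(3) the fraction in $a_3$ equals $15/16$ for a quark and $45/16$ for a gluon.

When expressed through $\alpha(\mu)$, each order of $\alpha_V$ is a polynomial
in $\ln q^2$. It is therefore enough to treat a power $(q^2)^\eta$ with
$0<\eta<1$ and then to differentiate at $\eta=0$. We need the three formulae
\begin{gather}
(q^2)^{\eta-1}=\int_0^\infty\frac{dM^2}{q^2+M^2}\,
\frac{d}{dM^2}\Big[\frac{\sin\pi\eta}{\pi\eta}\,(M^2)^\eta\Big],
\label{disp}\\
\int\frac{d^3q}{(2\pi)^3}\frac{4\pi\,e^{i{\bf q}\cdot{\bf x}}}{q^2+M^2}
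=\frac{e^{-M|{\bf x}|}}{|{\bf x}|},\\
\frac{e^{-M\sqrt{r^2+{\bf b}^2}}}{\sqrt{r^2+{\bf b}^2}}
=\int_M^\infty dE\int_0^{2\pi}\frac{d\phi}{2\pi}\,
e^{-rE+i{\bf b}\cdot{\bf K}} .
\end{gather}
In the last one ${\bf K}^2=E^2-M^2$, and $\phi$ is the azimuth of ${\bf K}$.
The bracket in (\ref{disp}) shows that $\alpha_V$ is replaced by the effective
coupling
\begin{equation}
\ach(M)=\frac{\sin\pi D}{\pi D}\;\alpha_V(M),\qquad D=\frac{d}{d\ln M^2}.
\label{sinc}
\end{equation}
The same operator relates the Adler function to the cross section of $e^+e^-$
annihilation \cite{rad}.

Insert these formulae into (\ref{cgf}) and compare with (\ref{J}). We have
$E=\kappa\omega$ and $\sin\theta\,dE=n\sin^2\theta\,d\omega$. The variable
$M^2=\kappa^2\omega^2-{\bf K}^2$ vanishes for a transfer on the Cherenkov cone.
For $0<M<\kappa\omega$ we find
\begin{equation}
\frac{dI}{dM^2}=n\sin^2\theta\;C_R\,\frac{d\ach(M)}{dM^2}.
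\label{mass}
\end{equation}
To include the terms concentrated at $M=0$, we integrate over
$0\le M\le\kappa\omega$ before sending $\eta$ to zero. The result is
\begin{equation}
I(\omega)=C_R\,\sqrt\epsilon\,\Big(1-\frac{1}{\epsilon v^2}\Big)\,
\ach\Big(\omega\sqrt{\epsilon-1/v^2}\Big).
\label{spec}
\end{equation}

It remains to expand (\ref{sinc}) as $1-\pi^2D^2/6+\dots$. From (\ref{rg}),
$D^2a=2\beta_0^2a^3+5\beta_0\beta_1a^4$ and $D^2a^2=6\beta_0^2a^4$, up to
$O(a^5)$. The term $D^4a$ is also $O(a^5)$. Therefore
\begin{align}
\ach=\alpha\Big[1&+a_1a+\Big(a_2-\frac{\pi^2}{3}\beta_0^2\Big)a^2\nonumber\\
&+\Big(a_3+a_3^{\rm US}-\pi^2\beta_0^2a_1-\frac{5\pi^2}{6}\beta_0\beta_1\Big)a^3
+\dots\Big].
\label{ach}
\end{align}
For SU(3) this reads
\begin{equation}
I(\omega)=C_R\,\alpha_S\sin^2\theta\,\Big[1+0.822\,\alpha+0.372\,\alpha^2
+\big(0.716\ln3\alpha-c_R\big)\alpha^3+\dots\Big],
\label{num}
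\end{equation}
with $c_R=4.28$ for a quark and $c_R=4.41$ for a gluon. Both $\alpha_S$ and
$\alpha=\alpha_S/\sqrt\epsilon$ are taken at the scale $\kappa\omega$.

The first term is the Tamm-Frank formula (\ref{tf}). At that order
Eq.~(\ref{cgf}) also agrees with the zero temperature limit of Eq.~(20) of
\cite{ls}. The other three terms are new. For a quark at $\alpha=0.2$ they
amount to $+16\%$, $+1.5\%$ and $-3.7\%$.

Thus the expansion parameter is $\alpha_S/\sqrt\epsilon$, and its scale is the
transverse momentum of the Cherenkov gluon. The spectra of quarks and gluons
stay in the ratio $C_F/C_A$ through two loops and depart from it at three
loops.

\section{Correlated gluon pairs and radiation off the cone}

At order $\alpha^2$, Eq.~(\ref{mass}) predicts a negative weight,
\begin{equation}
\frac{dI}{dM^2}=-n\sin^2\theta\;\frac{C_R\,\beta_0\,\alpha^2}{4\pi M^2}.
\label{neg}
\end{equation}
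Let us verify it by a real-time calculation which uses neither (\ref{main}) nor
the static potential.

Put $\xi_i=e^{-s\omega_i+i{\bf b}\cdot{\bf k}_{i\perp}}$ for each gluon. The
cluster expansion of the generating function is
\begin{equation}
\ln G=\int dN_1\,(\xi_1-1)+\frac12\int dN_2^{\rm c}\,(\xi_1-1)(\xi_2-1)+\dots
\end{equation}
Here $dN_2^{\rm c}$ is the two-gluon distribution minus the product of the
single-gluon ones. At this order only the term with $\xi_1\xi_2$ has $M>0$. So
we need $dN_2^{\rm c}/2$ at tree level.

We work in the frame (\ref{boost}) with canonically normalized fields, omit the
primes, and treat the fast leg as infinitely long. Then $k_{1z}+k_{2z}=0$.
Transverse boosts leave the line invariant, so we may take the pair at rest:
\begin{equation}
k_{1,2}=(M/2,\pm{\bf k}),\qquad k_z=Mx/2,\qquad -1\le x\le1 .
\end{equation}
The gluons have colors $a,b$ and real polarizations ${\bf e}_1,{\bf e}_2$
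orthogonal to ${\bf k}$.

Emission of both gluons from the line has the amplitude
\begin{equation}
-\frac{\hat g^2}{2}\,e_{1z}e_{2z}\int dz_1dz_2\,e^{-ik_{1z}z_1-ik_{2z}z_2}
\Big(\{T^a,T^b\}+[T^a,T^b]\,{\rm sgn}(z_1-z_2)\Big).
\label{direct}
\end{equation}
For $k_z\ne0$ only the commutator contributes. After removal of the factor
$2\pi\delta(k_{1z}+k_{2z})$ it gives $-\hat g^2f^{abc}T^ce_{1z}e_{2z}/k_z$.

In the other diagram the line creates the virtual field
$A^c_z=-\hat gT^c/M^2$, which splits through the vertex
${\cal L}_3=-\hat gf^{abc}(\partial_iA^a_j)A^b_iA^c_j$. The virtual field has
no spatial momentum, and ${\bf k}\cdot{\bf e}_{1,2}=0$. Two equal terms of the
vertex survive, and
$i{\cal L}_3\to2\hat gf^{abc}k_z({\bf e}_1\cdot{\bf e}_2)A^c_z$. The sum of the
diagrams is
\begin{equation}
{\cal M}=-\frac{\hat g^2f^{abc}T^c}{k_z}
\Big[e_{1z}e_{2z}+\frac{x^2}{2}\,{\bf e}_1\cdot{\bf e}_2\Big].
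\end{equation}
The bracket equals $1-x^2/2$ if both polarizations lie in the plane of
${\bf k}$ and the $z$-axis. It equals $x^2/2$ if both are normal to this plane,
and it vanishes in the mixed cases. Summing over the final states and averaging
over the parton color, we get
\begin{equation}
\sum|{\cal M}|^2=\frac{\hat g^4C_RC_A}{k_z^2}\Big(1-x^2+\frac{x^4}{2}\Big).
\label{msq}
\end{equation}

The meaning of the pole at $k_z=0$ follows from (\ref{direct}). The color
factors of the squares of $\frac12\{T^a,T^b\}$ and $\frac12[T^a,T^b]$ are
$C_R^2-C_RC_A/4$ and $C_RC_A/4$. The anticommutator does not interfere with any
term containing $f^{abc}$. Subtracting the product of single-gluon
distributions removes the term $C_R^2$. Let $z_{12}$ and $\bar z_{12}$ be the
relative coordinates in the amplitude and in its conjugate. What remains is
$C_RC_A/4$ times
\begin{align}
\int dz_{12}\,d\bar z_{12}\,
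({\rm sgn}\,z_{12}\;{\rm sgn}\,\bar z_{12}-1)\,
&e^{-ik_z(z_{12}-\bar z_{12})}\nonumber\\
&=-2\int dw\,|w|\,e^{-ik_zw}=4\,{\rm Pf}\frac{1}{k_z^2}.
\end{align}
The terms containing the three-gluon vertex are regular. Thus the correlated
distribution is given by (\ref{msq}) with the Hadamard finite part Pf of the
pole.

The phase space per unit $\ell$, with the factor $1/2$ included, is
\begin{equation}
\frac12\,\frac{dE\,d^2K}{(2\pi)^3}\,\frac{dx}{16\pi}
=\frac{dE\,dM^2\,dx}{256\pi^3}.
\end{equation}
Using $\hat g^2=4\pi\alpha$ and $d\ell\,dE=n\sin^2\theta\,dL\,d\omega$, we
obtain
\begin{equation}
\frac{dI}{dM^2\,dx}=n\sin^2\theta\;\frac{C_RC_A\,\alpha^2}{4\pi M^2}
\Big({\rm Pf}\frac1{x^2}-1+\frac{x^2}{2}\Big).
\label{pair}
\end{equation}
The integral of the bracket over $-1\le x\le1$ is
\begin{equation}
-2-2+\frac13=-\frac{11}{3}.
\end{equation}
This reproduces (\ref{neg}) in sign and in magnitude. The appearance of
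$\beta_0$ in a regulated two-gluon phase space integral is known in other
settings, see, e.g., \cite{chw}.

In the rest system of the medium the variables of (\ref{pair}) are
\begin{equation}
\omega=\omega_1+\omega_2,\quad
M^2=2\epsilon\,\omega_1\omega_2(1-\cos\vartheta_{12}),\quad
x=\frac{2n\omega_1(\cos\vartheta_1-\cos\theta)}{M\sin\theta}.
\end{equation}
Here $\vartheta_{1,2}$ are the polar angles of the gluons and $\vartheta_{12}$
is the angle between them. The condition $k_{1z}+k_{2z}=0$ becomes
\begin{equation}
\omega_1(\cos\vartheta_1-\cos\theta)+\omega_2(\cos\vartheta_2-\cos\theta)=0 .
\end{equation}

Gluons therefore leave the Cherenkov cone even in a transparent medium with a
color independent permittivity. They do so in pairs, one inside the cone and
one outside. Their rate is positive, but it is outweighed by a deficit of pairs
on the cone. Independent emission of gluons, or of clusters of gluons, always
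gives $J\ge0$. By (\ref{neg}), no such picture describes the losses beyond the
lowest order. The sign responsible for this is that of asymptotic freedom.

\section{The threshold region and the limits of the model}

As $v$ approaches $1/n$, the distance $r=s/\kappa$ grows without bound.
Perturbation theory thus fails close to the threshold, however large the
typical gluon energy $1/s$ may be. Equation (\ref{drag}) remains valid, with
the limit $L\to\infty$ taken first.

Here we need one more input. We accept that the theory (\ref{ym}) confines
quarks by a flux tube of tension $\sigma$, described by the effective string
theory. The potential then agrees with the Nambu-Goto expression
$\sigma r\sqrt{1-\pi/(6\sigma r^2)}$ up to a constant and terms of order
$r^{-4}$ \cite{lu,af}:
\begin{equation}
V(r)={\rm const}+\sigma r-\frac{\pi}{12\,r}-\frac{\pi^2}{288\,\sigma r^3}
+O(r^{-4}).
\end{equation}
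For a quark with $\kappa/s\ll\sqrt\sigma$, Eq.~(\ref{drag}) becomes
\begin{equation}
\frac{dW}{dz}=\frac{\sigma}{n}+\frac{\pi}{12}\,\frac{n\sin^2\theta}{s^2}
+\frac{\pi^2}{96}\,\frac{n^3\sin^4\theta}{\sigma s^4}
+O\Big(\frac{\kappa^5}{s^5}\Big).
\label{thr}
\end{equation}
The first term is the energy per unit length of the tube left behind the quark.
The second one should be compared with the weighted Tamm-Frank loss
$C_R\,\alpha\,n\sin^2\theta/s^2$. The dependence on $v$ and $s$ is the same,
but $C_R\,\alpha$ is replaced by the pure number $\pi/12$.

All our results concern the model (\ref{act}) with a parton of fixed velocity.
We have not included recoil \cite{al}, thermal gluons \cite{ls} or light
quarks. In particular, Eq.~(\ref{thr}) refers to the confining ground state of
the model and is not a prediction for a deconfined plasma.

Dispersion and absorption break the symmetry (\ref{boost}). At the lowest
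order, cutting the spectrum at an energy $\omega_0$ changes the weighted loss
by the fraction $(1+s\omega_0)e^{-s\omega_0}$, which is small for
$s\omega_0\gg1$. We have not derived such an estimate at higher orders.

Finally, the special velocity $u$ of the slow charges is what makes
(\ref{main}) exact at finite $L$. The part of $\ln G$ proportional to $L$ is
expected not to depend on the treatment of the ends \cite{ls}. Section 7, where
the ends were ignored, supports this, but the derivation of (\ref{main}) and
its consequences does not rely on it.

\section{Conclusions}

In in-medium gluodynamics with a constant permittivity, the statistics of
Cherenkov losses is given exactly by the Euclidean Wilson loop (\ref{main}).
For long paths the static potential generates the cumulants of the loss, and
the static force gives the loss per unit length (\ref{drag}). The transverse
broadening follows from it by (\ref{qhat}).

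The Tamm-Frank formula is the first term of the series (\ref{num}), which is
now known to three loops. Non-Abelian effects do not require a color dependent
permittivity. They make the coupling run, correlate the gluons and produce
radiation off the cone (\ref{pair}). Between the perturbative region and the
threshold law (\ref{thr}), the loss can be read from lattice data on the static
force with no analytic continuation.

\end{document}
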